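\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb R}
\newcommand{\Ab}{\mathbf A}
\newcommand{\ab}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\cb}{\mathbf c}
\newcommand{\eb}{\mathbf e}
\newcommand{\hb}{\mathbf h}
\newcommand{\kb}{\mathbf k}
\newcommand{\lb}{\mathbf l}
\newcommand{\mb}{\mathbf m}
\newcommand{\nb}{\mathbf n}
\newcommand{\tb}{\mathbf t}
\newcommand{\ub}{\mathbf u}
\newcommand{\vb}{\mathbf v}
\newcommand{\wb}{\mathbf w}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
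\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[The smectic--cholesteric transition]
{On the sharpness of the smectic--cholesteric transition in the
Landau--de\,Gennes model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35Q56, Secondary 35P15, 76A15, 81Q10}
\keywords{Landau--de Gennes functional, critical wave number, strong
diamagnetism, helical magnetic field, geometric rigidity}

\begin{document}

\begin{abstract}
We study the transition between the smectic and the cholesteric phase of a
chiral liquid crystal in a smooth bounded domain, with finite elastic
constants and no anchoring. We prove that minimizers are smectic exactly when
some cholesteric state is linearly unstable, provided that the elastic
constants exceed a threshold of optimal order in the Ginzburg--Landau
parameter. When this parameter is large, and for a class of domains containing
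all smooth convex and all real-analytic ones, the upper and lower critical wave
numbers coincide and do not depend on the elastic constants. One ingredient is
a rigidity estimate for helical director fields, valid up to the boundary.
Another is the monotonicity, for large field strength, of the first Neumann
eigenvalue of the Schr\"odinger operator with a helical magnetic field.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In the cholesteric (or chiral nematic) phase of a liquid crystal, the mean
direction of the molecules turns at a constant rate about a fixed axis. At
lower temperature the molecules gather in equidistant layers, normal to that
direction, and the material becomes smectic. A twisting direction field has no
normal surfaces, so the two kinds of order compete. De\,Gennes \cite{deGe}
observed that this is the competition between superconductivity and a magnetic
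field, with the twist in the role of the field. He was thus led to distinguish
smectics of type~I and of type~II. For the latter, one expects the layers to
appear precisely when the cholesteric state loses its linear stability, and to
do so at a single critical value of the parameters.

For superconductors with large Ginzburg--Landau parameter, these two
expectations are theorems in many situations. They were proved by Fournais and
Helffer for planar domains \cite{FoHe06,FoHe07} and for generic domains in
$\R^3$ \cite{FoHe09}, and by Fournais and Kachmar \cite{FoKa} for samples
surrounded by a normal material with large conductivity ratio. The uniqueness
of the critical value rests on strong diamagnetism, that is, on the eventual
monotonicity of a magnetic eigenvalue. For a constant field this property also
holds in the ball \cite{FoPe}, and in the disc it holds at every field strength
\cite{LeSu}. For variable fields it can fail \cite{FoSu}.

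The present paper treats both questions for liquid crystals. For a sample
occupying $\Omega\subset\R^3$, the Landau--de\,Gennes energy, in the form
studied in \cite{Pa,HePa,FKP}, is
\begin{equation}\label{LdG}
\mathcal G(\psi,\nb)=\int_\Omega\Big(|\nabla_{q\nb}\psi|^2-\kappa^2|\psi|^2
+\frac{\kappa^2}2|\psi|^4\Big)\,dx+\mathcal F(\nb)\,,
\end{equation}
where $\nabla_{\Ab}=\nabla-i\Ab$ and
$$
\mathcal F(\nb)=\int_\Omega\Big(K_1|\Div\nb|^2+K_2|\nb\cdot\curl\nb+\tau|^2
+K_3|\nb\times\curl\nb|^2\Big)\,dx\,.
$$
Here $q>0$ is the wave number of the layers, $\tau>0$ is the chirality,
$\kappa>0$ is a temperature dependent Ginzburg--Landau parameter, and
$K=(K_1,K_2,K_3)$ are positive elastic constants. The order parameter $\psi$
belongs to $H^1(\Omega;\mathbb C)$ and the director $\nb$ to
$$
\mathbb V=\{\nb:\Omega\to\mathbb S^2~:~\Div\nb\in L^2(\Omega),\
\curl\nb\in L^2(\Omega;\R^3)\}\,.
$$
No boundary condition is imposed. One has $\mathbb V\subset H^1_{\rm
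loc}(\Omega)$, and minimizers exist by the direct method, see \cite{Pa}.

{\bf Throughout, $\Omega$ is a bounded connected open set with smooth
boundary, and $\tau>0$ is fixed.} Constants may depend on $\Omega$ and $\tau$.

The elastic energy $\mathcal F$ vanishes exactly on the set $\cC(\tau)$ of
helical fields
\begin{equation}\label{helix}
\mb(x)=\cos(\tau\,\kb\cdot x)\,\ub+\sin(\tau\,\kb\cdot x)\,\kb\times\ub\,,
\end{equation}
where $\ub$ and $\kb$ are orthogonal unit vectors, see \cite{BCLP}. We call
$\kb$ the axis of $\mb$. The configurations $(0,\mb)$, $\mb\in\cC(\tau)$, are
the {\it cholesteric states}. Their stability is governed by
\begin{equation}\label{EV}
\lambda(\Ab)=\inf_{0\neq\phi\in H^1(\Omega)}
\frac{\|\nabla_{\Ab}\phi\|_2^2}{\|\phi\|_2^2}\,,\qquad
\mu_*(q)=\min_{\mb\in\cC(\tau)}\lambda(q\mb)\,,
\end{equation}
where $\|\cdot\|_p$ is the norm of $L^p(\Omega)$. Consider the sets
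\begin{align*}
\cN(K;\kappa)&=\{q>0~:~\mathcal G\text{ has a minimizer with }\psi\neq0\}\,,\\
\cN^{\rm loc}(\kappa)&=\{q>0~:~\mu_*(q)<\kappa^2\}\,.
\end{align*}
If $\mu_*(q)<\kappa^2$, a small multiple of a ground state gives a
configuration of negative energy. Hence
\begin{equation}\label{easy}
\cN^{\rm loc}(\kappa)\subset\cN(K;\kappa)\,.
\end{equation}

Bauman, Calderer, Liu and Phillips \cite{BCLP}, working with a variant of
\eqref{LdG}, confined the transition between two curves in parameter space. Pan
\cite{Pa} introduced the critical wave number as the counterpart of the third
critical field. Helffer and Pan \cite{HePa,HePa2} showed that $\mu_*$ governs
the transition in the limit of infinite elastic constants, and discussed the
spectral questions to which this leads. Further asymptotic results are due to
Raymond \cite{Ra}, who imposes a boundary condition on $\nb$, and to Almog
\cite{Al} and Fournais, Kachmar and Pan \cite{FKP}, who study surface smectic
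states. As far as we know, equality in \eqref{easy} for finite elastic
constants has remained open. It is our first result.

\begin{thm}\label{thm-main}
There exists $\Lambda=\Lambda(\Omega,\tau)>0$ such that, whenever
\begin{equation}\label{typeII}
\kappa\geq1\quad\text{and}\quad\min(K_1,K_2,K_3)\geq\Lambda\kappa^2\,,
\end{equation}
we have $\cN(K;\kappa)=\cN^{\rm loc}(\kappa)$. For every $q$ outside this set,
the minimizers of $\mathcal G$ are exactly the cholesteric states.
\end{thm}

The upper and lower critical wave numbers, global and local, are
\begin{equation}\label{Qc3}
\begin{aligned}
\overline Q_{C_3}&=\sup\cN(K;\kappa)\,,&
\underline Q_{C_3}&=\inf\big(\R_+\setminus\cN(K;\kappa)\big)\,,\\
\overline Q{}_{C_3}^{\rm loc}&=\sup\cN^{\rm loc}(\kappa)\,,&
\underline Q{}_{C_3}^{\rm loc}&=\inf\big(\R_+\setminus\cN^{\rm loc}(\kappa)\big)\,,
\end{aligned}
\end{equation}
with $\R_+=(0,\infty)$.

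\begin{corol}\label{corol-main}
Under \eqref{typeII}, $\overline Q_{C_3}=\overline Q{}_{C_3}^{\rm loc}$ and
$\underline Q_{C_3}=\underline Q{}_{C_3}^{\rm loc}$. In particular, the
critical wave numbers do not depend on the elastic constants.
\end{corol}

\begin{rem}
The order $\kappa^2$ in \eqref{typeII} cannot be lowered. The untwisted state
$\psi=e^{iqx_1}$, $\nb=(1,0,0)$ has energy $(K_2\tau^2-\kappa^2/2)|\Omega|$.
So $\cN(K;\kappa)=\R_+$ if $K_2<\kappa^2/(2\tau^2)$, whereas $\cN^{\rm
loc}(\kappa)$ is always bounded, by \eqref{mu-asym} below.
\end{rem}

It remains to decide whether the upper and lower values agree. This is a
question of strong diamagnetism for the variable field
$\curl(q\mb)=-q\tau\mb$. Asymptotic expansions of $\lambda(q\mb)$ are known
\cite{HePa,HeKa}, but their remainders are too large to give monotonicity.

Let $\nu$ be the outward unit normal of $\partial\Omega$. For
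$\mb\in\cC(\tau)$ with axis $\kb$, put
\begin{equation}\label{Gamma}
\Gamma_{\mb}=\{x\in\partial\Omega~:~\mb(x)\cdot\nu(x)=0\}\,,\qquad
\Gamma^0_{\mb}=\{x\in\Gamma_{\mb}~:~\nu(x)\neq\pm\kb\}\,.
\end{equation}
We call $\Omega$ {\it admissible} if at least one of the following holds:
\begin{itemize}
\item[(A)] $\Gamma^0_{\mb}$ has zero area for every $\mb\in\cC(\tau)$;
\item[(B)] $\Omega$ is contained in a ball of radius $2/(5\tau)$.
\end{itemize}
Condition (A) says that no part of $\partial\Omega$ of positive area is
twisted like a helicoid along the field lines of some $\mb$. For every $\tau$,
it is satisfied by all smooth convex domains and by all domains with
real-analytic boundary (Lemma~\ref{lem-adm}).

\begin{thm}\label{thm-sharp}
Let $\Omega$ be admissible. There exists $\kappa_0$ such that, if
$\kappa\geq\kappa_0$ and \eqref{typeII} holds, the four numbers in \eqref{Qc3}
are equal to the unique solution $q=Q_{C_3}(\kappa)$ of
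$$\mu_*(q)=\kappa^2\,.$$
Every minimizer has $\psi\neq0$ if $q<Q_{C_3}(\kappa)$, and every minimizer is
cholesteric if $q\geq Q_{C_3}(\kappa)$.
\end{thm}

\begin{rem}
We do not know whether Theorem~\ref{thm-sharp} holds for domains that are not
admissible. Also, our results concern minimizers. Unlike in \cite{FoKa},
critical points of positive energy are not discussed.
\end{rem}

Our strategy is that of \cite{FoKa}, which builds on \cite{FoHe06,FoHe07}. Its
first half is to compare the defect
$$\Delta=\kappa^2\|\psi\|_2^2-\|\nabla_{q\nb}\psi\|_2^2$$
with the quartic term, and to show that the response of the vector potential is
too weak to produce this defect unless the linear problem is unstable. Two
things have to be added here. The director is not controlled by an elliptic
boundary value problem, so we prove a rigidity estimate in the spirit of
\cite{FJM} (Theorem~\ref{thm-rigid}). And to reach the order $\kappa^2$ for all
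$q$, we need a bound on $\Delta$ that loses no derivative of $\psi$
(Proposition~\ref{prop-change}).

The second half is the monotonicity of the eigenvalue. In \cite{FoHe07,FoKa},
the derivative is computed from the leading asymptotics, by a difference
quotient, whenever the potential can be gauged to vanish where the ground state
lives. For the disc this is impossible. The derivative then has an oscillating
part, bounded by half of an effective coefficient smaller than $1$, and one
uses that the de\,Gennes constant $\Theta_0$ exceeds $1/2$. We use both
mechanisms at once. The difference quotient handles the part of the potential
that vanishes on $\partial\Omega$. The remainder is a persistent current along
$\Gamma_{\mb}$, which we bound by Bloch's variational argument \cite{Bohm}. The
resulting constant is small enough because a helical potential is the pull-back
of the Liouville form by an {\it isometric} immersion of $\R^3$ into $\R^4$.

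Section~\ref{Sec:loc=glob} contains the proof of Theorem~\ref{thm-main}. In
Section~\ref{Sec:Monot} we prove the monotonicity of $\mu_*$
(Theorem~\ref{thm-monot}) and deduce Theorem~\ref{thm-sharp}. The local form of
the rigidity estimate is proved in the appendix.

\section{Proof of Theorem~\ref{thm-main}}\label{Sec:loc=glob}

\subsection{Basic estimates on director fields}
For $t>0$ we write
$$L_t\nb=(\Div\nb,\ \curl\nb+t\nb)\,.$$
Since $|\nb|=1$, we have
\begin{equation}\label{F-below}
\mathcal F(\nb)\geq\min(K_1,K_2,K_3)\,\|L_\tau\nb\|_2^2\,.
\end{equation}

\begin{thm}\label{thm-rigid}
There exists $C>0$ such that, for every $\nb\in\mathbb V$, there is
$\mb\in\cC(\tau)$ with
$$\|\nb-\mb\|_2\leq C\|L_\tau\nb\|_2\,.$$
\end{thm}

The theorem follows from two lemmas. In the first one, whose proof is given in
the appendix, the point is that the constant does not depend on the radius. For
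a ball $D$, we denote by $ND$ the concentric ball with $N$ times its radius.

\begin{lem}\label{lem-local}
There is a universal constant $C$ with the following property. If $D$ is a ball
of radius $r\leq1/(10\tau)$ and $\nb\in H^1(8D;\mathbb S^2)$, then there is
$\mb\in\cC(\tau)$ with
$$\|\nb-\mb\|_{L^2(D)}\leq C\tau^{-1}\|L_\tau\nb\|_{L^2(8D)}\,.$$
\end{lem}

\begin{lem}\label{lem-doubling}
If $D$ is a ball of radius $r\leq1/\tau$, $N\geq1$ and $\mb,\mb'\in\cC(\tau)$,
then
$$\sup_{ND}|\mb-\mb'|\leq CN|D|^{-1/2}\|\mb-\mb'\|_{L^2(D)}\,.$$
\end{lem}

\begin{proof}
Let $x_0$ be the centre of $D$ and $\eta=|D|^{-1/2}\|\mb-\mb'\|_{L^2(D)}$.
Helical fields solve the Helmholtz equation with wave number $\tau$, so
interior estimates give
$$|\mb-\mb'|(x_0)+r|\nabla\mb-\nabla\mb'|(x_0)\leq C\eta\,.$$
Since $(\nabla\mb)^T\nabla\mb=\tau^2\,\kb\otimes\kb$, the axes satisfy
$\tau r|\kb\otimes\kb-\kb'\otimes\kb'|\leq C\eta$. Now $\mb(x)$ is the image of
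$\mb(x_0)$ by the rotation with rotation vector $\tau(\kb\otimes\kb)(x-x_0)$,
and a rotation is a globally Lipschitz function of its rotation vector. The
lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-rigid}]
A bounded connected Lipschitz domain satisfies Boman's chain condition, see
\cite{Boj}. That is, given $\sigma\geq1$, there are $N\geq1$, a covering
$\mathcal D$ of $\Omega$ by balls and a ball $D_*\in\mathcal D$ such that:
\begin{itemize}
\item $\sum_{D\in\mathcal D}\mathbf 1_{\sigma D}\leq N\mathbf 1_\Omega$;
\item each $D\in\mathcal D$ is joined to $D_*$ by a chain
$D_*=D_0,\dots,D_l=D$ of distinct balls of $\mathcal D$, where $D\subset ND_j$
for all $j$, and $D_j\cap D_{j+1}$ contains a ball $D_j'$ with
$D_j\cup D_{j+1}\subset ND_j'$.
\end{itemize}
Take $\sigma\geq9$ so large that all radii are at most $1/(10\tau)$. For
$D\in\mathcal D$, let $\mb_D$ be given by Lemma~\ref{lem-local} and put
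$\varepsilon_D=\|L_\tau\nb\|_{L^2(8D)}$. Along a chain,
$$\|\mb_{D_j}-\mb_{D_{j+1}}\|_{L^2(D_j')}\leq
C(\varepsilon_{D_j}+\varepsilon_{D_{j+1}})\,.$$
Since $D\subset N^2D_j'$, Lemma~\ref{lem-doubling} gives
$$|\mb_D-\mb_{D_*}|\leq C\sum_{D'\in\mathcal D}
|D'|^{-1/2}\varepsilon_{D'}\mathbf 1_{ND'}\quad\text{in }D\,.$$
By duality and the maximal theorem,
$\|\sum c_D\mathbf 1_{ND}\|_{L^2}\leq C_N\|\sum c_D\mathbf 1_D\|_{L^2}$ for all
$c_D\geq0$. Using the bounded overlap of the balls, we conclude that
$$\|\nb-\mb_{D_*}\|_2^2\leq2\sum_D\Big(\|\nb-\mb_D\|_{L^2(D)}^2
+\|\mb_D-\mb_{D_*}\|_{L^2(D)}^2\Big)\leq C\sum_D\varepsilon_D^2\,,$$
and the last sum is at most $N\|L_\tau\nb\|_2^2$.
\end{proof}

\subsection{Changing the potential and applications}
The next lemma adapts the averaging over Gaussians that Lieb used for constant
fields, see \cite{AHS}.

\begin{lem}\label{lem-gauss}
Let $\Ab\in L^\infty(\Omega;\R^3)$ and $\ab=\sum_{j=1}^Nf_j\nabla g_j$, with
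real Lipschitz functions $f_j$ and $g_j$. For all $\psi\in H^1(\Omega)$,
$$\lambda(\Ab)\|\psi\|_2^2\leq\|\nabla_{\Ab+\ab}\psi\|_2^2
+\frac12\sum_j\int_\Omega\big(|\nabla f_j|^2+|\nabla g_j|^2\big)|\psi|^2\,dx\,.$$
\end{lem}

\begin{proof}
For $y\in\R^N$, put
$$\Phi_y(x)=\pi^{-N/4}\exp\Big(-\tfrac12|y-g(x)|^2+if(x)\cdot(y-g(x))\Big)\,.$$
Then
$$\nabla_{\Ab}(\Phi_y\psi)=\Phi_y\Big(\nabla_{\Ab+\ab}\psi
+\psi\sum_j(y_j-g_j)\nabla(g_j+if_j)\Big)\,.$$
For fixed $x$, the measure $|\Phi_y(x)|^2dy$ is a probability under which the
variables $y_j-g_j(x)$ are independent, centred and of variance $1/2$. It
suffices to integrate in $y$ the inequality
$\lambda(\Ab)\|\Phi_y\psi\|_2^2\leq\|\nabla_{\Ab}(\Phi_y\psi)\|_2^2$.
\end{proof}

Let $\ab$ be Lipschitz and $\ell>\max_j\|\nabla a_j\|_\infty$. The choice
$f_j=\ell^{-1/2}a_j$, $g_j=\ell^{1/2}x_j$, and the same choice for $-\ab$, give
\begin{equation}\label{Lip}
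|\lambda(\Ab+\ab)-\lambda(\Ab)|\leq3\max_j\|\nabla a_j\|_\infty\,.
\end{equation}
We need a version of this in which $\nabla\ab$ is only square integrable.

\begin{prop}\label{prop-change}
There exists $C=C(\Omega)$ such that, for all $\Ab\in L^\infty(\Omega;\R^3)$,
$\ab\in H^1(\Omega;\R^3)$ and $\psi\in H^1(\Omega)$,
$$\|\nabla_{\Ab+\ab}\psi\|_2^2\geq\lambda(\Ab)\|\psi\|_2^2
-C\|\ab\|_{H^1(\Omega)}\|\psi\|_4^2\,.$$
\end{prop}

\begin{proof}
By extension, density and the embedding $H^1\subset L^4$, it is enough to treat
$\ab\in C_0^\infty(\R^3;\R^3)$, with $\|\nabla\ab\|_{L^2(\R^3)}$ on the right
side. Let $\alpha=a_l$ be a non-zero component of $\ab$. Let $M$ be a fixed
multiple of the Hardy--Littlewood maximal function of $|\nabla\alpha|$, chosen
so that
$$|\alpha(x)-\alpha(y)|\leq|x-y|\big(M(x)+M(y)\big)\,,\qquad x,y\in\R^3\,.$$
The function $M$ is bounded and lower semicontinuous, and
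$\|M\|_{L^2(\R^3)}\leq C\ell_0$, where $\ell_0=\|\nabla\alpha\|_{L^2(\R^3)}$.

For $k\geq0$, put $\ell_k=2^k\ell_0$ and $U_k=\{M>\ell_k\}$. Let $\alpha_k$ be
a $2\ell_k$-Lipschitz function on $\R^3$ equal to $\alpha$ outside $U_k$. Then
$$\alpha=\alpha_0+\sum_{k\geq0}\beta_k\,,\qquad\beta_k=\alpha_{k+1}-\alpha_k\,,$$
and the sum is finite. The function $\beta_k$ is $6\ell_k$-Lipschitz and
vanishes outside $U_k$.

Take a Whitney decomposition of $U_k$ into cubes $S$, with centres $x^S$ and
sides $r_S$, and a corresponding partition of unity $(\chi_S)$. Take cut-off
functions $\widetilde\chi_S$ equal to $1$ near the support of $\chi_S$ and
supported in slightly enlarged cubes $S^*\subset U_k$ of bounded overlap. Both
$\chi_S$ and $\widetilde\chi_S$ have gradients bounded by $C/r_S$, and
$|\beta_k|\leq C\ell_kr_S$ on $S^*$. Consider the pairs $(f,g)$ given by
$$\big(\ell_0^{-1/2}\alpha_0,\ \ell_0^{1/2}x_l\big)\qquad\text{and}\qquad
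\big(\ell_k^{-1/2}\chi_S\beta_k,\ \ell_k^{1/2}\widetilde\chi_S\,(x_l-x_l^S)\big)\,.$$
They satisfy $\sum f\nabla g=\alpha\nabla x_l$, with partial sums uniformly
bounded on $\Omega$, and
$$\sum\big(|\nabla f|^2+|\nabla g|^2\big)\leq
C\ell_0+C\sum_k\ell_k\mathbf 1_{U_k}\leq C(\ell_0+M)\,.$$
The right side has norm at most $C\ell_0$ in $L^2(\Omega)$. We do this for the
three components of $\ab$, apply Lemma~\ref{lem-gauss} to finite partial sums,
and conclude by the Cauchy--Schwarz inequality and dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
In view of \eqref{easy}, we only have to consider $q$ with
$\mu_*(q)\geq\kappa^2$. By the leading order asymptotics \eqref{mu-asym} below,
$q\leq C(1+\mu_*(q))$ for all $q>0$. As $\kappa\geq1$, we get
\begin{equation}\label{q/mu}
q\leq C\mu_*(q)\,.
\end{equation}

Let $(\psi,\nb)$ be any configuration and $\varepsilon=\|L_\tau\nb\|_2$. With
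$\mb$ from Theorem~\ref{thm-rigid}, both $\nb-\mb$ and
$$\curl(\nb-\mb)=(\curl\nb+\tau\nb)-\tau(\nb-\mb)$$
have $L^2$ norm at most $C\varepsilon$. Write the Helmholtz decomposition
$\nb-\mb=\ab+\nabla\phi$, where $\Div\ab=0$ in $\Omega$ and $\ab\cdot\nu=0$ on
$\partial\Omega$. The curl-div estimate \cite[Appendix~I]{Te} gives
$$\|\ab\|_{H^1(\Omega)}\leq C\big(\|\ab\|_2+\|\curl\ab\|_2\big)\leq C\varepsilon\,.$$
In particular $\nabla\phi\in L^6(\Omega)$, so $e^{-iq\phi}\psi\in H^1(\Omega)$.
Proposition~\ref{prop-change}, applied to this function, yields
$$\|\nabla_{q\nb}\psi\|_2^2\geq\mu_*(q)\|\psi\|_2^2-Cq\varepsilon\|\psi\|_4^2\,.$$
The left side is non-negative, so the inequality stays true when its right side
is multiplied by $\kappa^2/\mu_*(q)\leq1$. Together with \eqref{q/mu}, this
bounds the defect:
$$\Delta\leq C_1\kappa^2\varepsilon\|\psi\|_4^2
\leq\frac{\kappa^2}4\|\psi\|_4^4+C_1^2\kappa^2\varepsilon^2\,,$$
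where $C_1$ depends only on $\Omega$ and $\tau$. Take $\Lambda=2C_1^2$. By
\eqref{typeII} and \eqref{F-below},
$$\mathcal G(\psi,\nb)=-\Delta+\frac{\kappa^2}2\|\psi\|_4^4+\mathcal F(\nb)
\geq\frac{\kappa^2}4\|\psi\|_4^4+\frac12\mathcal F(\nb)\,.$$
Hence $\mathcal G\geq0$, with equality exactly at the cholesteric states.
\end{proof}

\section{Monotonicity of the first eigenvalue}\label{Sec:Monot}

\subsection{The constant $\Theta_0$}
Let $\sigma(\theta)$, $0\leq\theta\leq\pi/2$, be the bottom of the spectrum of
the magnetic Neumann Laplacian in a half-space, for a constant unit field
making the angle $\theta$ with the boundary. The function $\sigma$ is
continuous and strictly increasing, with $\sigma(\pi/2)=1$, see
\cite{LuPa,FoHeBook}. The de\,Gennes constant is
$\Theta_0=\sigma(0)=0.5901\ldots$ A rigorous enclosure is given in \cite{Bo}.
We only use that $0.58<\Theta_0<1$, so that
\begin{equation}\label{delta}
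0<\delta:=1-\Theta_0^2<\tfrac23\,.
\end{equation}

For a continuous field $\mathbf B$ without zeros in $\overline\Omega$, let
$\theta(x)$ be its angle with $\partial\Omega$ at $x$, and put
$$\mathcal E(\mathbf B)=\min\Big(\min_{\overline\Omega}|\mathbf B|\,,\
\min_{\partial\Omega}\sigma(\theta)|\mathbf B|\Big)\,.$$
The only semiclassical input that we need is the leading order asymptotics of Lu
and Pan \cite{LuPa}, see also \cite[Theorem~9.1.1]{FoHeBook} and \cite{BDP}.

\begin{thm}\label{thm-LP}
If $\Ab\in C^\infty(\overline\Omega;\R^3)$ and $\curl\Ab$ has no zero in
$\overline\Omega$, then $\lambda(B\Ab)/B\to\mathcal E(\curl\Ab)$ as
$B\to\infty$.
\end{thm}

By \eqref{Lip}, for such an $\Ab$ we also have
\begin{equation}\label{LP-seq}
\lambda(B_k\Ab_k)/B_k\to\mathcal E(\curl\Ab)\quad\text{if }B_k\to\infty
\text{ and }\Ab_k\to\Ab\text{ in }C^1(\overline\Omega)\,.
\end{equation}
The set $\Gamma_{\mb}$ is never empty, because $\mb$ has zero flux through each
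component of $\partial\Omega$. Thus $\mathcal E(\curl\mb)=\Theta_0\tau$. Since
$\cC(\tau)$ is compact in $C^1(\overline\Omega)$, it follows that
\begin{equation}\label{mu-asym}
\lim_{q\to\infty}\mu_*(q)/q=\Theta_0\tau\,.
\end{equation}

\subsection{Hypotheses, main result and notation}
We first check the examples announced in the introduction.

\begin{lem}\label{lem-adm}
Condition {\rm(A)} holds if the Gauss curvature of $\partial\Omega$ is
non-negative, or if $\partial\Omega$ is real-analytic.
\end{lem}

\begin{proof}
At almost every point of $\Gamma_{\mb}$, the tangential gradient of
$\mb\cdot\nu$ vanishes. Since $\partial_v\mb=\tau(\kb\cdot v)\,\kb\times\mb$,
this means that
$$\mb\cdot\partial_v\nu=-\tau(\kb\cdot v)\,\kb\cdot(\mb\times\nu)$$
for all tangent vectors $v$. Taking $v=\mb$ and $v=\mb\times\nu$, we see that
the Gauss curvature at such a point is $-\tau^2|\kb\times\nu|^4$. It is
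therefore negative almost everywhere on $\Gamma^0_{\mb}$, which proves the
first claim.

The function $\mb\cdot\nu$ cannot vanish on a whole component of
$\partial\Omega$, because the integral curves of $\mb$ are straight lines. In
the analytic case, its zero set has therefore zero area.
\end{proof}

\begin{thm}\label{thm-monot}
Let $\Omega$ be admissible. There exists $q_0$ such that, for all
$\mb\in\cC(\tau)$,
$$\lambda(q'\mb)-\lambda(q\mb)\geq\frac\tau{20}\,(q'-q)\,,\qquad q'\geq q\geq q_0\,.$$
The same inequality holds for $\mu_*$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm-sharp}]
A constant test function gives $\mu_*(q)\leq q^2$. So, if $\kappa>q_0$, we have
$\mu_*<\kappa^2$ on $(0,q_0]$. On $[q_0,\infty)$, the function $\mu_*$ is
continuous by \eqref{Lip}, and it increases strictly to infinity by
Theorem~\ref{thm-monot}. Hence $\mu_*(q)=\kappa^2$ has exactly one solution
$Q_{C_3}(\kappa)$, and $\cN^{\rm loc}(\kappa)=(0,Q_{C_3}(\kappa))$.
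Theorem~\ref{thm-main} finishes the proof.
\end{proof}

We now reduce Theorem~\ref{thm-monot} to a statement about sequences. Let
$B_k=q_k\tau\to\infty$ and $\mb_k\to\mb$ in $\cC(\tau)$. Put
$$\Ab_k=\mb_k/\tau\,,\quad\Ab=\mb/\tau\,,\quad\bb=\curl\Ab=-\mb\,,\quad
\Gamma=\Gamma_{\mb}\,,\quad\Gamma^0=\Gamma^0_{\mb}\,,\quad\Sigma=\partial\Omega\,.$$
Let $u_k$ be a normalized ground state for $\lambda_k=\lambda(B_k\Ab_k)$, and
write $D_k=\nabla_{B_k\Ab_k}$. By \eqref{LP-seq}, $\lambda_k/B_k\to\Theta_0$.
We identify vector fields with $1$-forms and define
$$\cM_k(\ab)=-2\int_\Omega\ab\cdot\im(\overline{u_k}\,D_ku_k)\,dx\,.$$
The function $q\mapsto\lambda(q\mb_k)$ is Lipschitz. If it is differentiable at
$q_k$, the min-max principle shows that its derivative there is
$\tau\cM_k(\Ab_k)$. By the compactness of $\cC(\tau)$, Theorem~\ref{thm-monot}
will follow if we prove that every sequence as above has a subsequence along
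which
\begin{equation}\label{goal}
\lim_{k\to\infty}\cM_k(\Ab_k)>\frac1{20}\,.
\end{equation}

\subsection{Some facts concerning the ground states}
We start with Bloch's bound on the current.

\begin{lem}\label{lem-Bloch}
For real Lipschitz functions $f$ and $g$, we have $\cM_k(dg)=0$,
\begin{equation}\label{IMS}
\|D_k(fu_k)\|_2^2=\lambda_k\|fu_k\|_2^2+\|u_k\nabla f\|_2^2\,,
\end{equation}
and
\begin{equation}\label{Bloch}
|\cM_k(f\,dg)|\leq\|u_k\nabla f\|_2\,\|u_k\nabla g\|_2\,.
\end{equation}
\end{lem}

\begin{proof}
For the first claim, test the eigenvalue equation with $gu_k$ and take the
imaginary part. Next, let $F=f+ig$. Testing with $|F|^2u_k$, we find
$$\|D_k(Fu_k)\|_2^2-\lambda_k\|Fu_k\|_2^2
=\|u_k\nabla f\|_2^2+\|u_k\nabla g\|_2^2-\cM_k(f\,dg-g\,df)\,.$$
For $g=0$ this is \eqref{IMS}. In general the left side is non-negative, and
$\cM_k(f\,dg-g\,df)=2\cM_k(f\,dg)$. Replacing $(f,g)$ by $(\pm sf,g/s)$ and
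optimizing in $s>0$ gives \eqref{Bloch}.
\end{proof}

Writing $\ab=\sum a_j\,dx_j$, we get
$|\cM_k(\ab)|\leq\sum_j\|\nabla a_j\|_\infty$. After passing to a subsequence,
we may therefore assume that $\cM_k(\ab)\to\cM(\ab)$ for every $\ab\in
C^1(\overline\Omega;\R^3)$, and that $|u_k|^2dx$ converges weakly to a
probability measure $\rho$ on $\overline\Omega$. Then
$\cM_k(\Ab_k)\to\cM(\Ab)$, and for smooth $f$ and $g$,
\begin{equation}\label{Bloch-lim}
|\cM(f\,dg)|\leq\|\nabla f\|_{L^2(\rho)}\|\nabla g\|_{L^2(\rho)}\,.
\end{equation}

\begin{lem}\label{lem-decay}
For large $k$, we have $\|\dist(\cdot,\Sigma)\,u_k\|_2^2\leq C/B_k$.
\end{lem}

\begin{proof}
Let $\bb_k=\curl\Ab_k$, so that $|\bb_k|=1$ and $|\curl\bb_k|=\tau$. For $v\in
C_0^\infty(\Omega)$,
$$\curl\im(\overline v\,D_kv)=\im(\overline{D_kv}\times D_kv)-B_k\bb_k|v|^2\,.$$
Taking the scalar product with $\bb_k$ and integrating by parts, we get
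$$B_k\|v\|_2^2\leq\|D_kv\|_2^2+\tau\|v\|_2\|D_kv\|_2\,.$$
Hence $\|D_kv\|_2\geq(\sqrt{B_k}-\tau)\|v\|_2$ for all $v\in H^1_0(\Omega)$.
For $v=\dist(\cdot,\Sigma)u_k$, \eqref{IMS} then gives
$\big((\sqrt{B_k}-\tau)^2-\lambda_k\big)\|v\|_2^2\leq1$. It remains to recall
that $\Theta_0<1$.
\end{proof}

Fix a smooth function $h$ with $h=0$ and $\nabla h=\nu$ on $\Sigma$. The next
lemma is a localized form of the difference quotient argument of
\cite{FoHe07,FoKa}.

\begin{lem}\label{lem-layer}
The measure $\rho$ is supported in $\Gamma$. For every smooth vector field
$\ab$ that vanishes on $\Sigma$,
\begin{equation}\label{layer}
\cM(\ab)=\Theta_0\int\bb\cdot\curl\ab\,d\rho\,.
\end{equation}
\end{lem}

\begin{proof}
Let $\ab$ be as in the statement, let $\chi$ be a smooth real function, and let
$\eta>0$ be small. By \eqref{IMS},
\begin{multline*}
\|\nabla_{B_k(\Ab_k+\eta\ab)}(\chi u_k)\|_2^2
=\lambda_k\|\chi u_k\|_2^2+\|u_k\nabla\chi\|_2^2\\
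+\eta B_k\cM_k(\chi^2\ab)+\eta^2B_k^2\|\chi\ab\,u_k\|_2^2\,.
\end{multline*}
Bound the left side from below by the min-max principle, divide by $B_k$ and
let $k\to\infty$. By \eqref{LP-seq} and Lemma~\ref{lem-decay},
\begin{equation}\label{quotient}
\big(\mathcal E(\bb+\eta\curl\ab)-\Theta_0\big)\int\chi^2\,d\rho
\leq\eta\,\cM(\chi^2\ab)+C\eta^2\|\nabla(\chi\ab)\|_\infty^2\,.
\end{equation}
We have $|\bb+\eta\curl\ab|\geq1+\eta\,\bb\cdot\curl\ab$ and
$\sigma\geq\Theta_0$. For small $\eta$, the first minimum in the definition of
$\mathcal E(\bb+\eta\curl\ab)$ exceeds $\Theta_0$ by a fixed amount, and so
does the second one when taken outside a given neighbourhood of $\Gamma$.
Consequently,
\begin{equation}\label{dE}
\liminf_{\eta\to0_+}\frac{\mathcal E(\bb+\eta\curl\ab)-\Theta_0}\eta
\geq\Theta_0\min_\Gamma\,(\bb\cdot\curl\ab)\,.
\end{equation}

The field $\ab_*=h\,\bb\times\nabla h$ vanishes on $\Sigma$ and satisfies
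$\curl\ab_*=\bb$ on $\Gamma$. Suppose that $\chi$ vanishes near $\Gamma$, and
take $\ab=\chi_1\ab_*$, with $\chi_1=1$ near $\Gamma$ and $\chi\chi_1=0$. The
right side of \eqref{quotient} is then zero, while the first factor on the left
is positive for small $\eta$, by \eqref{dE}. So $\int\chi^2d\rho=0$, which is
the first claim.

For general $\chi$ and $\ab$, \eqref{quotient} and \eqref{dE} give
\begin{equation}\label{one-sided}
\cM(\chi^2\ab)\geq\Theta_0\min_\Gamma\,(\bb\cdot\curl\ab)\int\chi^2\,d\rho\,.
\end{equation}
Apply this to $\pm\ab_*$. Every smooth function $g$ is a difference of two
smooth squares, so $\cM(g\ab_*)=\Theta_0\int g\,d\rho$. Finally, given $\ab$,
put $g=\bb\cdot\curl\ab$ and $\ab'=\ab-g\ab_*$. Then $\bb\cdot\curl\ab'=0$ on
$\Gamma$, and \eqref{one-sided} applied to $\pm\ab'$ shows that $\cM(\ab')=0$.
This proves \eqref{layer}.
\end{proof}

For an arbitrary smooth $\ab$, we define the persistent part of the current by
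$$\cT(\ab)=\cM(\ab)-\Theta_0\int\bb\cdot\curl\ab\,d\rho\,.$$
It vanishes on exact forms, and on fields that vanish on $\Sigma$. If the
tangential part of $\ab$ vanishes on $\Sigma$, then
$\ab-\nabla(h\,\ab\cdot\nabla h)$ vanishes on $\Sigma$. Hence $\cT$ is a
functional on smooth $1$-forms on $\Sigma$, continuous for the $C^1$ norm. We
have
$$\cM(\Ab)=\Theta_0+\cT(\Ab)\,.$$
Since $\Theta_0>0.58$, \eqref{goal} is a consequence of
\begin{equation}\label{goal2}
|\cT(\Ab)|\leq0.53\,,
\end{equation}
which we prove in the next two subsections.

Let $\eb=\nu\times\bb$. At points of $\Gamma$, the frame $(\bb,\eb,\nu)$ is
orthonormal and positively oriented. For tangent vectors $Y$ at such points,
put
$$N(Y)=(Y\cdot\bb)^2+\delta\,(Y\cdot\eb)^2\,,$$
with $\delta$ from \eqref{delta}. We write $\nabla_\Sigma$ for the tangential
gradient.

\begin{lem}\label{lem-T}
For all $f,g\in C^\infty(\Sigma;\R)$,
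$$|\cT(f\,dg)|\leq\Big(\int N(\nabla_\Sigma f)\,d\rho\Big)^{1/2}
\Big(\int N(\nabla_\Sigma g)\,d\rho\Big)^{1/2}\,.$$
\end{lem}

\begin{proof}
For any smooth extensions of $f$ and $g$ to $\overline\Omega$,
\eqref{Bloch-lim} gives
$$-\cT(f\,dg)\leq\int\Big(\tfrac12|\nabla f|^2+\tfrac12|\nabla g|^2
+\Theta_0\big(\partial_{\eb}f\,\partial_\nu g-\partial_\nu f\,\partial_{\eb}g\big)\Big)\,d\rho\,.$$
Choose the extensions with $\partial_\nu f=\Theta_0\partial_{\eb}g$ and
$\partial_\nu g=-\Theta_0\partial_{\eb}f$ on $\Sigma$. The integrand becomes
$\frac12N(\nabla_\Sigma f)+\frac12N(\nabla_\Sigma g)$. Now replace $(f,g)$ by
$(\pm sf,g/s)$ and optimize.
\end{proof}

From now on we use coordinates in which $\kb=(0,0,1)$ and
\begin{equation}\label{A-coord}
\Ab=\tau^{-1}\big(\cos(\tau x_3)\,dx_1+\sin(\tau x_3)\,dx_2\big)\,.
\end{equation}

\subsection{Proof of Theorem~\ref{thm-monot}: Small domains}
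Assume (B), and let $x^0$ be the centre of the ball. Put
$$\lb=\kb\times\mb\,,\qquad\xi=(x-x^0)\cdot\mb\,,\qquad p=(x-x^0)\cdot\lb\,.$$
Then $\Ab=\tau^{-1}d\xi-p\,dx_3$ and $\nabla p=\lb-\tau\xi\kb$. Both $p$ and
$x_3$ are constant in the direction $\bb$. On $\Gamma$ we can write
$\eb=\cos\gamma\,\lb+\sin\gamma\,\kb$. As $|\tau\xi|\leq2/5$, we get
$$N(\nabla_\Sigma p)+N(\nabla_\Sigma x_3)
=\delta\big((\cos\gamma-\tau\xi\sin\gamma)^2+\sin^2\gamma\big)
\leq\frac23\Big(1+\frac25+\frac4{25}\Big)=1.04\,.$$
Lemma~\ref{lem-T} gives $|\cT(\Ab)|\leq0.52$, so \eqref{goal2} holds.\qed

\subsection{Proof of Theorem~\ref{thm-monot}: General admissible domains}
Assume (A). The idea is that a measure carried by a null set sees at most one
tangent direction at each point, so that derivatives in the other direction can
be removed from the bound of Lemma~\ref{lem-T}. This is the notion of tangent
space to a measure of \cite{BBS}. We use the following form of Alberti's rank
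one theorem \cite{Alb}, which is the case $d=2$ of \cite[Corollary~1.12]{DR}.

\begin{thm}\label{thm-DR}
Let $T_1,T_2$ be compactly supported $\R^2$-valued measures on $\R^2$ whose
divergences are measures. Let $\rho'$ be a positive measure, absolutely
continuous with respect to both $|T_1|$ and $|T_2|$, such that $dT_1/d|T_1|$
and $dT_2/d|T_2|$ are linearly independent $\rho'$-almost everywhere. Then
$\rho'$ is absolutely continuous with respect to the Lebesgue measure.
\end{thm}

\begin{lem}\label{lem-collapse}
There is a Borel unit tangent field $\omega$ on $\Gamma^0$ with the following
property. For every bounded real Borel function $c$ vanishing outside
$\Gamma^0$, there are $f_n\in C^\infty(\Sigma;\R)$ such that
$$\sup_\Sigma|f_n|\to0\qquad\text{and}\qquad
\nabla_\Sigma f_n\to c\,\omega\quad\text{in }L^2(\rho)\,.$$
\end{lem}

\begin{proof}
Let $\mathcal H$ be the Hilbert space of tangent fields in $L^2(\rho)$. Let
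$\mathcal Z$ be the subspace of those $Z\in\mathcal H$ for which the divergence
of $Z\rho$ is a measure, that is,
$$\Big|\int Z\cdot\nabla_\Sigma f\,d\rho\Big|\leq C_Z\sup_\Sigma|f|
\qquad\text{for all }f\in C^\infty(\Sigma)\,.$$
It is stable under multiplication by smooth functions. Let $Z,Z'\in\mathcal Z$.
Theorem~\ref{thm-DR}, applied in charts after a cut-off, shows that the
restriction of $\rho$ to $\{Z\times Z'\neq0\}$ is absolutely continuous with
respect to area. By (A), $Z$ and $Z'$ are parallel $\rho$-almost everywhere on
$\Gamma^0$.

Let $(Z_j)$ be a sequence that is dense in $\mathcal Z$ for the norm of
$\mathcal H$. For $x\in\Gamma^0$, put $\omega=\nu\times Z_j/|Z_j|$, where $j$
is the first index with $Z_j(x)\neq0$, and put $\omega=\eb$ if there is no such
index. Then $c\,\omega$ is orthogonal to $\mathcal Z$.

Consider the subspace $G=\{(f,\nabla_\Sigma f):f\in C^\infty(\Sigma)\}$ of
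$C(\Sigma)\times\mathcal H$. A continuous linear form on this product is given
by a measure and a field $Z\in\mathcal H$. If it vanishes on $G$, then
$Z\in\mathcal Z$, so it also vanishes at $(0,c\,\omega)$. By the Hahn--Banach
theorem, $(0,c\,\omega)$ belongs to the closure of $G$.
\end{proof}

We extend $\omega$ by zero outside $\Gamma^0$. For $x\in\Gamma^0$, let $P$ be
the projection of the tangent plane that has kernel $\R\omega$ and is
orthogonal with respect to the quadratic form $N$. For
$x\in\Gamma\setminus\Gamma^0$, let $P$ be the identity. Thus
$$PY=Y-(\zeta\cdot Y)\,\omega\,,$$
where $\zeta$ is a bounded Borel tangent field vanishing outside $\Gamma^0$.

\begin{lem}\label{lem-relax}
If $\Ab=\sum_{j=1}^2f_j\,dg_j$ on $\Sigma$, with smooth $f_j$ and $g_j$, then
$$|\cT(\Ab)|\leq\frac12\int W\,d\rho\,,\qquad
W=\sum_{j=1}^2\big(N(P\nabla_\Sigma f_j)+N(P\nabla_\Sigma g_j)\big)\,.$$
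\end{lem}

\begin{proof}
By Lemma~\ref{lem-collapse}, there are smooth maps $X_n:\Sigma\to\R^3$ tending
to zero uniformly, whose components satisfy
$\nabla_\Sigma X_{n,l}\to-\zeta_l\,\omega$ in $L^2(\rho)$. Let $\Pi$ be the
nearest point projection from a tubular neighbourhood of $\Sigma$ onto
$\Sigma$. For large $n$ and $0\leq t\leq1$, put
$$H_t(x)=x+tX_n(x)\,,\qquad\pi_n=\Pi\circ H_1:\Sigma\to\Sigma\,.$$
By the chain rule, $\nabla_\Sigma(f\circ\pi_n)\to P\nabla_\Sigma f$ in
$L^2(\rho)$ for each $f\in C^\infty(\Sigma)$. Since
$\pi_n^*\Ab=\sum_j(f_j\circ\pi_n)\,d(g_j\circ\pi_n)$, Lemma~\ref{lem-T} gives
$$\limsup_{n\to\infty}|\cT(\pi_n^*\Ab)|\leq\frac12\int W\,d\rho\,.$$

It remains to show that $\cT(\pi_n^*\Ab)\to\cT(\Ab)$. Let
$\widetilde\Ab=\Pi^*(\Ab|_\Sigma)$ and $\widetilde\bb=\curl\widetilde\Ab$. The
differential of $\Ab|_\Sigma$ is $\bb\cdot\nu$ times the area form, so
$\widetilde\bb$ vanishes at the points of $\Gamma$. We have
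$H_0^*\widetilde\Ab=\Ab|_\Sigma$ and $H_1^*\widetilde\Ab=\pi_n^*\Ab$. By the
homotopy formula, up to an exact form,
$$\pi_n^*\Ab-\Ab|_\Sigma=\int_0^1\sum_{l=1}^3F_{t,l}\,dH_{t,l}\;dt\,,\qquad
F_t=(\widetilde\bb\circ H_t)\times X_n\,,$$
where $dH_{t,l}$ is the differential on $\Sigma$. On $\Gamma$ we have
$|\widetilde\bb\circ H_t|\leq C|X_n|$, and hence
$$|\nabla_\Sigma F_t|\leq C|X_n|\,(1+|\nabla_\Sigma X_n|)\,,\qquad
|\nabla_\Sigma H_t|\leq C(1+|\nabla_\Sigma X_n|)\,.$$
Since $\rho$ is supported in $\Gamma$, Lemma~\ref{lem-T} yields
$$|\cT(\pi_n^*\Ab)-\cT(\Ab)|\leq C\sup_\Sigma|X_n|\,
\big(1+\|\nabla_\Sigma X_n\|^2_{L^2(\rho)}\big)\,,$$
which tends to zero.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm-monot}]
Put $s=\sqrt{\delta/(1+\delta)}<1$. In view of \eqref{A-coord}, we may apply
Lemma~\ref{lem-relax} with
$$f_1=\frac{\cos(\tau x_3)}{\tau\sqrt s}\,,\qquad
f_2=\frac{\sin(\tau x_3)}{\tau\sqrt s}\,,\qquad
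g_1=\sqrt s\,x_1\,,\qquad g_2=\sqrt s\,x_2\,.$$
(For $s=1$, these would be the components of the isometric immersion mentioned
in the introduction.)

At a point of $\Gamma\setminus\Gamma^0$, the tangent plane is normal to $\kb$.
So $\nabla_\Sigma f_j=0$, and
$$W=s(1+\delta)=\sqrt{\delta(1+\delta)}\,.$$
At a point of $\Gamma^0$, let $\tb=\nu\times\omega$ and write
$\tb=t_b\bb+t_e\eb$. For every tangent vector $Y$,
$$N(PY)=\min_{c\in\R}N(Y-c\,\omega)=\frac{(Y\cdot\tb)^2}{t_b^2+t_e^2/\delta}\,.$$
Since $\bb\cdot\kb=0$, we have $|\tb\cdot\kb|\leq|t_e|$. Using $s<1$, we get
$$\sum_j\big((\partial_{\tb}f_j)^2+(\partial_{\tb}g_j)^2\big)
=s\big(1-(\tb\cdot\kb)^2\big)+\frac{(\tb\cdot\kb)^2}s
\leq s\,t_b^2+\frac{t_e^2}s\,.$$
Therefore $W\leq\max(s,\delta/s)=\sqrt{\delta(1+\delta)}$ on $\Gamma^0$ as
well. By Lemma~\ref{lem-relax} and \eqref{delta},
$$|\cT(\Ab)|\leq\frac12\sqrt{\delta(1+\delta)}<\frac{\sqrt{10}}6<0.53\,.$$
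This is \eqref{goal2}, and the inequality for $\lambda(q\mb)$ follows. Taking
the minimum over $\mb$ gives the one for $\mu_*$.
\end{proof}

\appendix
\section{Local rigidity of helical fields}

We prove Lemma~\ref{lem-local}. Here $D_R$ is the ball of radius $R$ centred at
the origin, and all constants are universal. We rescale $D$ to $D_1$ and put
$t=\tau r\leq1/10$. Given $\nb\in H^1(D_8;\mathbb S^2)$, we write
$$(\varphi,\cb)=L_t\nb\,,\qquad\varepsilon=\|L_t\nb\|_{L^2(D_8)}\,,\qquad
\eta=\varepsilon/t^2\,.$$
We have to find $\mb\in\cC(t)$ such that
\begin{equation}\label{app-goal}
\|\nb-\mb\|_{L^2(D_1)}\leq Ct\eta\,.
\end{equation}
Let $\eta_0\in(0,1)$ be a small universal constant, to be fixed below.

\subsection*{Step 1: The case $\eta\geq\eta_0$}
Every $H^1$ vector field satisfies, in the sense of distributions,
$$|\nabla\nb|^2=|\Div\nb|^2+|\curl\nb|^2
+\Div\big((\nb\cdot\nabla)\nb-\nb\Div\nb\big)\,.$$
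For a unit field, $(\nb\cdot\nabla)\nb=-\nb\times\curl\nb=-\nb\times\cb$. Hence
\begin{equation}\label{null}
|\nabla\nb|^2=\varphi^2+|\cb-t\nb|^2-\Div(\nb\times\cb+\varphi\,\nb)\,.
\end{equation}
Testing with a cut-off function, we obtain
\begin{equation}\label{grad-n}
\|\nabla\nb\|^2_{L^2(D_7)}\leq C(t^2+\varepsilon+\varepsilon^2)\,.
\end{equation}
By Poincar\'e's inequality, $\nb$ is within $C(t+\sqrt\varepsilon+\varepsilon)$
of a constant unit vector in $L^2(D_1)$. This vector is within $Ct$ of an
element of $\cC(t)$. So \eqref{app-goal} holds if $\eta\geq\eta_0$. From now
on, $\eta<\eta_0$.

\subsection*{Step 2: Regularization}
We have $(\nabla^2+t^2)\nb=\nabla\varphi-\curl\cb+t\cb$, where $\nabla^2$ is
the Laplacian. Since $t^2\leq1/100$ is below the first Dirichlet eigenvalue of
$D_7$, we can write
$$\nb=\hb+\wb\,,\qquad(\nabla^2+t^2)\hb=0\ \text{ in }D_7\,,\qquad
\|\wb\|_{H^1(D_7)}\leq C\varepsilon\,.$$
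The components of $\hb$, $\nabla\hb$ and $L_t\hb$ solve the Helmholtz equation.
By \eqref{grad-n} and interior estimates, for every $j$,
\begin{equation}\label{h-bounds}
\|\hb\|_{C^j(D_6)}\leq C_j\,,\quad\|\nabla\hb\|_{C^j(D_6)}\leq C_jt\,,\quad
\|L_t\hb\|_{C^j(D_6)}\leq C_jt^2\eta\,.
\end{equation}
Let $g=|\hb|^2-1=-(\hb+\nb)\cdot\wb$. Then
\begin{equation}\label{g-L2}
\|g\|_{L^2(D_6)}\leq Ct^2\eta\,.
\end{equation}
Moreover, $\nabla^2g=2|\nabla\hb|^2-2t^2|\hb|^2$ is $\mathcal O(t^2)$ in every
$C^j(D_6)$, so that $\|g\|_{H^{10}(D_5)}\leq Ct^2$. By Sobolev embedding and
interpolation,
\begin{equation}\label{g-C3}
\|g\|_{C^3(D_5)}\leq C\|g\|_{H^5(D_5)}\leq Ct^2\sqrt\eta\,.
\end{equation}

\subsection*{Step 3: A pointwise estimate}
We claim that, if $1\leq R\leq5$, if $s\geq\eta$ is sufficiently small, and if
$\|g\|_{C^3(D_R)}\leq t^2s$, then there is $\mb\in\cC(t)$ with
\begin{equation}\label{claim}
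\sup_{D_R}|\hb-\mb|\leq Cts\,.
\end{equation}

Put $\ub=\hb/|\hb|$. By \eqref{h-bounds}, $\ub-\hb=\mathcal O(t^2s)$ in $C^3$
and $L_t\ub=\mathcal O(t^2s)$ in $C^2$. The matrix
$M=t^{-1}(\partial_ju_i)_{ij}$ is bounded in $C^2$. Let $Jv=\ub\times v$. We
have $M^T\ub=0$ and, with errors measured in $C^1(D_R)$,
\begin{gather*}
M\ub=\mathcal O(s)\,,\qquad\operatorname{tr}M=\mathcal O(s)\,,\\
M-M^T=-J+\mathcal O(s)\,,\qquad|M|^2=1+\mathcal O(s)\,.
\end{gather*}
The last relation is \eqref{null} for $\ub$. The first three show that
$M=S-\frac12J+\mathcal O(s)$, where $S$ is the trace-free symmetric part of the
compression of $M$ to the plane $\ub^\perp$. The last one then gives
$|S|^2=\frac12+\mathcal O(s)$. So the eigenvalues of $S$ on $\ub^\perp$ are
$\pm\frac12+\mathcal O(s)$, again in $C^1$.

Since they are simple and $D_R$ is simply connected, we can choose a unit
eigenvector $\vb$ for the positive eigenvalue that is bounded in $C^1$. Then
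$J\vb$ is an eigenvector for the negative one. With
$$\kb=\frac{\vb+J\vb}{\sqrt2}\,,\qquad\lb=\kb\times\ub=\frac{\vb-J\vb}{\sqrt2}\,,$$
we obtain $M=\lb\otimes\kb+\mathcal O(s)$. In terms of the $1$-form
$\vartheta=\kb\cdot dx$, this reads
\begin{equation}\label{du}
t^{-1}d\ub=\lb\,\vartheta+\mathcal O(s)\quad\text{in }C^1(D_R)\,.
\end{equation}
Exterior differentiation gives $d\lb\wedge\vartheta+\lb\,d\vartheta=\mathcal
O(s)$ uniformly. Taking the scalar product with the unit vector $\lb$, we find
$d\vartheta=\mathcal O(s)$, and then $d\lb\wedge\vartheta=\mathcal O(s)$.

Thus the derivatives of $\lb$ in directions normal to $\kb$ are $\mathcal
O(s)$. By \eqref{du}, the same is true of $\ub$, and hence of
$\kb=\ub\times\lb$. In the remaining direction,
$(\kb\cdot\nabla)\kb=-\kb\times\curl\kb=\mathcal O(s)$. Therefore
$\kb=\kb_0+\mathcal O(s)$, where $\kb_0=\kb(0)$.

Let $\mathcal R(x)$ be the rotation about $\kb_0$ by the angle $t\,\kb_0\cdot
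x$. By \eqref{du},
$$d(\mathcal R^{-1}\ub)=\mathcal R^{-1}
\big(d\ub-t\,(\kb_0\times\ub)\,\kb_0\cdot dx\big)=\mathcal O(ts)\,.$$
Since $\ub(0)\perp\kb_0$, the field $\mb=\mathcal R\,\ub(0)$ belongs to
$\cC(t)$. It satisfies \eqref{claim}.

\subsection*{Step 4: Conclusion}
If $\eta_0$ is small enough, \eqref{g-C3} allows us to apply Step~3 with $R=5$
and $s=C\sqrt\eta$. Let $\mb$ be the resulting field and $\kb_0$ its axis. The
difference $\hb-\mb$ solves the Helmholtz equation, so
$\|\hb-\mb\|_{C^3(D_4)}\leq Ct\sqrt\eta$. Write
$$g=2f+|\hb-\mb|^2\,,\qquad f=\mb\cdot(\hb-\mb)\,.$$
The quadratic term is $\mathcal O(t^2\eta)$ in $C^3(D_4)$. By \eqref{g-L2}, it
follows that $\|f\|_{L^2(D_4)}\leq Ct^2\eta$.

By \eqref{helix}, $f$ is the sum of two terms of the form $e^{\pm it\kb_0\cdot
x}$ times a solution of the Helmholtz equation. They are annihilated by
$\nabla^2\mp2it\,\kb_0\cdot\nabla$ respectively. Hence $f$ solves the elliptic
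equation
$$\big((\nabla^2)^2+4t^2(\kb_0\cdot\nabla)^2\big)f=0\,,$$
and interior estimates give $\|f\|_{C^3(D_3)}\leq Ct^2\eta$. Thus \eqref{g-C3}
improves to $\|g\|_{C^3(D_3)}\leq Ct^2\eta$.

A second application of Step~3, with $R=3$ and $s=C\eta$, gives
$\mb'\in\cC(t)$ with $|\hb-\mb'|\leq Ct\eta$ in $D_3$. Since
$\|\nb-\hb\|_{L^2(D_1)}\leq Ct^2\eta$, this proves \eqref{app-goal} and
Lemma~\ref{lem-local}.\qed

\begin{thebibliography}{99}

\bibitem{Alb} {\sc G. Alberti.} Rank one property for derivatives of functions
with bounded variation. {\it Proc. Roy. Soc. Edinburgh Sect. A} {\bf 123}
239--274 (1993).

\bibitem{Al} {\sc Y. Almog.} Thin boundary layers of chiral smectics.
{\it Calc. Var. Partial Differential Equations} {\bf 33} 299--328 (2008).

\bibitem{AHS} {\sc J. Avron, I. Herbst, B. Simon.} Schr\"odinger operators with
magnetic fields. III. Atoms in homogeneous magnetic field.
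{\it Comm. Math. Phys.} {\bf 79} 529--572 (1981).

\bibitem{BCLP} {\sc P. Bauman, M.C. Calderer, C. Liu, D. Phillips.} The phase
transition between chiral nematic and smectic $A^*$ liquid crystals.
{\it Arch. Ration. Mech. Anal.} {\bf 165} 161--186 (2002).

\bibitem{Bohm} {\sc D. Bohm.} Note on a theorem of Bloch concerning possible
causes of superconductivity. {\it Phys. Rev.} {\bf 75} 502--504 (1949).

\bibitem{Boj} {\sc B. Bojarski.} Remarks on Sobolev imbedding inequalities. In
{\it Complex Analysis, Joensuu 1987}, Lecture Notes in Math. {\bf 1351},
Springer, 52--68 (1988).

\bibitem{Bo} {\sc V. Bonnaillie-No\"el.} Harmonic oscillators with Neumann
condition on the half-line. {\it Commun. Pure Appl. Anal.} {\bf 11} 2221--2237
(2012).

\bibitem{BDP} {\sc V. Bonnaillie-No\"el, M. Dauge, N. Popoff.} Ground state
energy of the magnetic Laplacian on corner domains.
{\it M\'em. Soc. Math. Fr.} {\bf 145} (2016).

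\bibitem{BBS} {\sc G. Bouchitt\'e, G. Buttazzo, P. Seppecher.} Energies with
respect to a measure and applications to low dimensional structures.
{\it Calc. Var. Partial Differential Equations} {\bf 5} 37--54 (1997).

\bibitem{DR} {\sc G. De Philippis, F. Rindler.} On the structure of
$\mathcal A$-free measures and applications. {\it Ann. of Math.} {\bf 184}
1017--1039 (2016).

\bibitem{FoHe06} {\sc S. Fournais, B. Helffer.} On the third critical field in
Ginzburg--Landau theory. {\it Comm. Math. Phys.} {\bf 266} 153--196 (2006).

\bibitem{FoHe07} {\sc S. Fournais, B. Helffer.} Strong diamagnetism for general
domains and applications. {\it Ann. Inst. Fourier} {\bf 57} 2389--2400 (2007).

\bibitem{FoHe09} {\sc S. Fournais, B. Helffer.} On the Ginzburg--Landau
critical field in three dimensions. {\it Comm. Pure Appl. Math.} {\bf 62}
215--241 (2009).

\bibitem{FoHeBook} {\sc S. Fournais, B. Helffer.} {\it Spectral Methods in
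Surface Superconductivity.} Birkh\"auser, 2010.

\bibitem{FoKa} {\sc S. Fournais, A. Kachmar.} On the transition to the normal
phase for superconductors surrounded by normal conductors.
{\it J. Differential Equations} {\bf 247} 1637--1672 (2009).

\bibitem{FKP} {\sc S. Fournais, A. Kachmar, X.B. Pan.} Existence of surface
smectic states of liquid crystals. {\it J. Funct. Anal.} {\bf 274} 900--958
(2018).

\bibitem{FoPe} {\sc S. Fournais, M. Persson.} Strong diamagnetism for the ball
in three dimensions. {\it Asymptot. Anal.} {\bf 72} 77--123 (2011).

\bibitem{FoSu} {\sc S. Fournais, M. Persson Sundqvist.} Lack of diamagnetism
and the Little--Parks effect. {\it Comm. Math. Phys.} {\bf 337} 191--224
(2015).

\bibitem{FJM} {\sc G. Friesecke, R.D. James, S. M\"uller.} A theorem on
geometric rigidity and the derivation of nonlinear plate theory from
three-dimensional elasticity. {\it Comm. Pure Appl. Math.} {\bf 55} 1461--1506
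(2002).

\bibitem{deGe} {\sc P.G. de\,Gennes.} An analogy between superconductors and
smectics A. {\it Solid State Commun.} {\bf 10} 753--756 (1972).

\bibitem{HeKa} {\sc B. Helffer, A. Kachmar.} Helical magnetic fields and
semi-classical asymptotics of the lowest eigenvalue. {\it Doc. Math.} {\bf 28}
(2023).

\bibitem{HePa} {\sc B. Helffer, X.B. Pan.} Reduced Landau--de Gennes functional
and surface smectic state of liquid crystals. {\it J. Funct. Anal.} {\bf 255}
3008--3069 (2008).

\bibitem{HePa2} {\sc B. Helffer, X.B. Pan.} On some spectral problems and
asymptotic limits occurring in the analysis of liquid crystals. {\it Cubo}
{\bf 11} (5) 1--22 (2009).

\bibitem{LeSu} {\sc C. L\'ena, M. Sundqvist.} Monotonicity and the de Gennes
bound for the magnetic Neumann Laplacian in the disk. arXiv:2609.08774 (2026).

\bibitem{LuPa} {\sc K. Lu, X.B. Pan.} Surface nucleation of superconductivity
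in 3-dimensions. {\it J. Differential Equations} {\bf 168} 386--452 (2000).

\bibitem{Pa} {\sc X.B. Pan.} Landau--de Gennes model of liquid crystals and
critical wave number. {\it Comm. Math. Phys.} {\bf 239} 343--382 (2003).

\bibitem{Ra} {\sc N. Raymond.} Contribution to the asymptotic analysis of the
Landau--de Gennes functional. {\it Adv. Differential Equations} {\bf 15}
159--180 (2010).

\bibitem{Te} {\sc R. Temam.} {\it Navier--Stokes Equations. Theory and
Numerical Analysis.} North-Holland, 1984.

\end{thebibliography}
\end{document}
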